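\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}\newcommand{\PP}{\mathbb P}\newcommand{\X}{\mathbb X}
\newcommand{\cF}{\mathcal F}\newcommand{\cS}{\mathcal S}\newcommand{\cN}{\mathcal N}
\newcommand{\cI}{\mathcal I}\newcommand{\cJ}{\mathcal J}\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}\newcommand{\cP}{\mathcal P}\newcommand{\cC}{\mathcal C}
\newcommand{\Uad}{\mathcal U_{ad}}\newcommand{\ve}{\varepsilon}
\newcommand{\bn}{\mathbf n}\newcommand{\bp}{\mathbf p}\newcommand{\bq}{\mathbf q}
\newcommand{\bw}{\mathbf w}\newcommand{\uj}{\underline j}
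\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\ip}[1]{\langle#1\rangle}
\DeclareMathOperator{\re}{Re}\DeclareMathOperator{\im}{Im}\DeclareMathOperator{\Var}{Var}

\begin{document}

\begin{center}
{\Large\bf Optimal bilinear control of stochastic nonlinear Schr\"odinger equations: bounded noise coefficients and non-existence of strong optimal controls}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\small
{\bf Abstract.} We study bilinear optimal control of the nonlinear Schr\"odinger equation with conservative linear multiplicative noise. We prove that a relaxed optimal control exists and satisfies the stochastic maximum principle for arbitrary bounded noise coefficients, in all dimensions, for $L^2$ data and all exponents up to the mass-critical one. Earlier results required coefficients constant in space. We then show that relaxation cannot be avoided: there are smooth data for which no optimal control is adapted to the driving Brownian motion. If the cost has a tracking term, such a control does exist, and is unique, for a residual set of targets.
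\end{quote}

\section{Introduction}

This paper concerns the controlled equation
\begin{equation}\label{eq}
\begin{aligned}
i\,dX&=\big(\Delta X+\lambda|X|^{\alpha-1}X-i\mu X+V_0X+u(t)\cdot VX\big)dt+iX\,dW,\quad t\in(0,T),\ \xi\in\R^d,\\
X(0)&=x.
\end{aligned}
\end{equation}
Here $\lambda=\pm1$, $\alpha>1$, the potentials $V_0$ and $V=(V_1,\dots,V_m)$ are real, and
$$W(t,\xi)=\sum_{k=1}^N\mu_ke_k(\xi)\beta_k(t),\qquad \mu=\frac12\sum_{k=1}^N|\mu_k|^2e_k^2,$$
with purely imaginary numbers $\mu_k$, real functions $e_k$ and independent Brownian motions $\beta_k$. The noise acts as a random potential in the Stratonovich sense, so $|X(t)|_{L^2}$ is conserved. The control $u(t)\in\R^m$ is the intensity of an applied field. It is to be chosen so that $X$ comes close to given targets at a small cost in energy.

Barbu, R\"ockner and Zhang \cite{BRZ} introduced this problem. They constructed a relaxed optimal control, that is, one defined on a new probability space, and derived the maximum principle for it. Their main result \cite[Theorem 2.6]{BRZ} assumes $2\le\alpha<1+4/d$, $d\le3$, $H^1$ data and constant $e_k$. Zhang \cite{Z20} extended it to $L^2$ data, all mass-subcritical exponents and the defocusing mass-critical one, again for constant $e_k$. To our knowledge this is the strongest result so far.

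Two questions remain. First, for constant $e_k$ the noise only multiplies the state by a random phase. Space-dependent noise requires moment bounds for the linearized equation, which are expected in \cite{Z20} but not proved. Second, neither paper decides whether an optimal control always exists on the \emph{given} probability space; in \cite{BRZ} existence is described as largely open.

We answer the first question positively and the second negatively. The first answer rests on the fact that a suitable power of the Strichartz norm of $X$ has exponential moments of every order. The second rests on showing that optimality can force the control to solve a Tsirelson-type equation \cite{Ts}. Control problems with weak but no strong optimal controls are known when Tsirelson's drift is inserted in the data \cite[Section 5]{WZ}; see also \cite{CR}. In our example the dynamics is \eqref{eq}, and the cost is quadratic and strictly convex in its explicit dependence on $u$.

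\section{Formulation of the problem and the main results}

Fix $0<T<\infty$ and a nonempty compact convex set $U\subset\R^m$. A \emph{system} is a filtered probability space $(\Omega,\cF,(\cF_t),\PP)$ satisfying the usual conditions, with an $(\cF_t)$-Brownian motion $\beta=(\beta_1,\dots,\beta_N)$. On a system, $\Uad$ is the set of progressive $U$-valued processes. In the \emph{original system}, $(\cF_t)$ is the augmented filtration of $\beta$. A system has the \emph{representation property} if every square integrable martingale is its initial value plus a stochastic integral against $\beta$. The original system has this property.

We work under the following hypothesis.
\begin{enumerate}
\item[(H)] $d\ge1$, $x\in L^2$, all $V_j$ and $e_k$ belong to $L^\infty(\R^d)$, and one of the following holds.
\begin{enumerate}
\item[(a)] $1<\alpha<1+4/d$.
\item[(b)] $\alpha=1+4/d$. If $\lambda=1$, also $|x|_2<|Q|_2$, where $Q$ is the ground state of $\Delta Q+Q^\alpha=Q$.
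\item[(c)] $\lambda=-1$, $1+4/d<\alpha<1+4/(d-2)_+$, $x\in H^1$, $V_j\in W^{1,\infty}$, and the $e_k$ are constants.
\end{enumerate}
\end{enumerate}
Put
$$p=\alpha+1,\qquad q=\frac{4(\alpha+1)}{d(\alpha-1)}>2,\qquad r=\max\Big\{q,\frac{(\alpha-1)q}{q-2}\Big\}.$$
In cases (a) and (b), $r=q$.

\begin{definition}
A solution of \eqref{eq} is an adapted process with paths in $C([0,T];L^2)\cap L^r(0,T;L^p)$ which satisfies \eqref{eq} in $H^{-2}$ or, equivalently, in the mild form \eqref{mild} below.
\end{definition}

\begin{proposition}\label{gwp}
Assume (H). On every system and for every $u\in\Uad$, equation \eqref{eq} has a unique solution $X^u$. It satisfies $|X^u(t)|_2=|x|_2$ and
\begin{equation}\label{exp}
\E\exp\big(c\|X^u\|^r_{L^r(0,T;L^p)}\big)\le C_c<\infty\qquad\text{for every }c>0,
\end{equation}
where $C_c$ is independent of the system and of $u$. In cases (a) and (b), $C_c$ depends on $x,V_j,e_k$ only through $|x|_2$ and the $L^\infty$ norms. In case (c), $|X^u(t)|_p$ is bounded by a constant.
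\end{proposition}

The proof is given in the Appendix.

Let $\gamma_1\ge0$ and $\gamma_2>0$. The targets are an $\cF_T$-measurable $\X_T\in L^2(\Omega;L^2)$ and a progressive $\X_1\in L^2(\Omega\times(0,T);L^2)$ on the original system. They are functionals of $\beta$, and hence are defined on every system. The cost is
$$\Phi(u)=\E\Big(|X^u(T)-\X_T|_2^2+\gamma_1\int_0^T|X^u-\X_1|_2^2\,dt+\gamma_2\int_0^T|u|^2dt\Big).$$
We consider the problem of \cite{BRZ} with no penalty on $u'$:
\begin{enumerate}
\item[(P)] \emph{Minimize $\Phi(u)$ over $u\in\Uad$ on the original system.}
\end{enumerate}
Its infimum is denoted by $\underline\Phi$, and a minimizer is called a \emph{strong} optimal control.

\begin{definition}
A \emph{relaxed solution} of (P) is a system together with a control $u^*\in\Uad$ which minimizes $\Phi$ among all controls on all systems.
\end{definition}

A relaxed solution is in particular one in the sense of \cite[Definition 2.4]{BRZ}. Write $X=X^u$, $\phi_k=\mu_ke_k$, $h_1=\frac{\alpha+1}2|X|^{\alpha-1}$ and $h_2=\frac{\alpha-1}2|X|^{\alpha-3}X^2$. The dual backward equation is
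\begin{equation}\label{bsde}
\begin{aligned}
dY={}&\Big(-i\Delta Y-i\lambda h_1Y+i\lambda h_2\overline Y+\mu Y-i(V_0+u\cdot V)Y\\
&\quad+\gamma_1(X-\X_1)-\sum_k\overline{\phi_k}Z_k\Big)dt+\sum_kZ_k\,d\beta_k,\qquad Y(T)=\X_T-X(T).
\end{aligned}
\end{equation}
Its solutions are progressive pairs $(Y,Z)$, with $Y$ continuous in $L^2$, such that for some $\rho>1$
\begin{equation}\label{YZ}
\|(Y,Z)\|_\rho:=\|Y\|_{L^\rho(\Omega;L^\infty(0,T;L^2)\cap L^q(0,T;L^p))}+\sum_k\|Z_k\|_{L^\rho(\Omega;L^2(0,T;L^2))}<\infty .
\end{equation}

Our first result removes the restriction on the noise.

\begin{theorem}\label{T1}
Assume (H).
\begin{enumerate}
\item[(i)] Problem (P) has a relaxed solution $u^*$ whose system has the representation property, and $\Phi(u^*)=\underline\Phi$.
\item[(ii)] On a system with the representation property, \eqref{bsde} has a unique solution for each $u\in\Uad$, and \eqref{YZ} holds for all $1<\rho<2$.
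\item[(iii)] On such a system, every minimizer $u$ of $\Phi$, and in particular $u^*$, satisfies
\begin{equation}\label{mp}
u(t)=P_U\Big(\frac1{\gamma_2}\im\int_{\R^d}V(\xi)X(t,\xi)\overline{Y(t,\xi)}\,d\xi\Big)\qquad d\PP\otimes dt\text{-a.e.},
\end{equation}
where $P_U$ is the projection onto $U$. Thus $u$ has a continuous version.
\end{enumerate}
\end{theorem}

Compared with \cite{Z20}, the $e_k$ may be arbitrary bounded functions, the $V_j$ need no smoothness, and the targets need no moment above the second. The focusing critical case and case (c) are also not covered there.

The second result shows that ``relaxed'' cannot be replaced by ``strong''.

\begin{theorem}\label{T2}
Let $d,\alpha,\lambda$ and a value $M>0$ of $|x|_2$ be allowed by (a) or (b). Let the $e_k$ be constants, and let $T>0$, $\gamma_1\ge0$, $\gamma_2>0$ be arbitrary. Take $m=2$, $V_0=0$ and $\X_1=0$. Then there are a disc $U\subset\R^2$, real functions $V_1,V_2,x,f_0,f_1,f_2\in C_c^\infty(\R^d)$ with $|x|_2=|f_a|_2=M$, and an $\cF_T$-measurable random variable $a_0\in\{0,1,2\}$, such that Problem (P) with
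$$\X_T=e^{W(T)}f_{a_0}$$
has no strong optimal control.
\end{theorem}

For $2\le\alpha<1+4/d$ these data satisfy all the assumptions of \cite[Theorem 2.6]{BRZ}. The mechanism is the following. The best control points along a certain line, and by symmetry both orientations are equally good. At times $t_k\downarrow0$ the noise reveals a turn of this line by $\pm\pi/6$. Optimality forces the orientation to follow every turn. The lines are determined by $\beta$, but no such choice of orientations is.

When $\gamma_1>0$, targets of this kind are exceptional. Let $\mathcal H$ be the real Hilbert space of pairs of targets, with squared norm $\E|\X_T|_2^2+\gamma_1\E\int_0^T|\X_1|_2^2dt$.

\begin{theorem}\label{T3}
Assume (H) and $\gamma_1>0$. For all $(\X_T,\X_1)$ in a dense $G_\delta$ subset of $\mathcal H$, Problem (P) has exactly one strong optimal control. It satisfies \eqref{mp}.
\end{theorem}

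Generic existence for $\gamma_2=0$ is stated in \cite[Proposition 2.3]{BRZ}. We use the same kind of convexity argument.

\begin{remark}
We do not obtain \eqref{mp} for $\alpha>1+4/d$ with non-constant $e_k$. We also do not decide whether strong optimal controls always exist when $m=1$ or when the targets are deterministic.
\end{remark}

Section \ref{S3} treats the linearized equation and its dual. Theorems \ref{T1}, \ref{T3} and \ref{T2} are proved in Sections \ref{S4}, \ref{S5} and \ref{S6}, respectively.

\paragraph{Notations.} We write $|\cdot|_p$ for the norm of $L^p=L^p(\R^d)$ and $\ip{f,g}=\re\int f\bar g\,d\xi$. Mixed norms $L^qL^p$ are taken over $(0,T)$ unless an interval is shown. Set
$$\cS=L^\infty L^2\cap L^qL^p,\qquad \cN=L^1L^2+L^{q'}L^{p'},\qquad \nn\psi_\rho=(\E\|\psi\|_\cS^\rho)^{1/\rho}.$$
Let $S(t)=e^{-it\Delta}$, $F(z)=|z|^{\alpha-1}z$, $c_u=-i(V_0+u\cdot V)-\mu$, and
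$$\cI g(t)=\int_0^tS(t-s)g(s)\,ds,\qquad \cJ\psi(t)=\sum_k\int_0^tS(t-s)\phi_k\psi(s)\,d\beta_k(s).$$
The mild form of \eqref{eq} is
\begin{equation}\label{mild}
X=S(\cdot)x+\cI\big(-i\lambda F(X)+c_uX\big)+\cJ X.
\end{equation}
Finally, $\cK$ is the set of measurable functions $[0,T]\to U$, modulo null sets, with the metric $\sup_t|\int_0^t(u-v)ds|$. It is compact, and its topology is the weak $L^2$ topology.

\section{The linearized equation and the derivative of $\Phi$}\label{S3}

We use the Strichartz estimates \cite[Theorem 2.3.3]{Caz} and their stochastic version, due to Brze\'zniak and Millet \cite{BM}, in the form given in \cite[Section 2]{Ho}. For $1<\rho<\infty$ and progressive $\sigma$,
\begin{equation}\label{str}
\begin{gathered}
\|S(\cdot)f\|_\cS\le C|f|_2,\qquad \|\cI g\|_\cS\le C\|g\|_\cN,\\
\nn{\textstyle\int_0^\cdot S(\cdot-s)\sigma\,d\beta_k}_\rho\le C_\rho\|\sigma\|_{L^\rho(\Omega;L^2L^2)}.
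\end{gathered}
\end{equation}
All three expressions are continuous in $L^2$. By H\"older's inequality and the choice of $r$,
\begin{equation}\label{hold}
\big\||b|^{\alpha-1}\psi\big\|_{L^{q'}L^{p'}}\le C\|b\|_{L^rL^p}^{\alpha-1}\|\psi\|_{L^qL^p}.
\end{equation}

Let $F'$ be the real derivative of $F$, and put $B[X,X']=-i\lambda\int_0^1F'(X+s(X'-X))ds$. Then
$$-i\lambda(F(X')-F(X))=B[X,X'](X'-X),\qquad |B[X,X']|\le\alpha(|X|+|X'|)^{\alpha-1}.$$
Since $F'$ is locally H\"older continuous of order $\nu=\min\{1,\alpha-1\}$ and homogeneous,
\begin{equation}\label{holdB}
\|(B[X,X']-B[X,X])\psi\|_\cN\le C\|X'-X\|^\nu_{L^rL^p}\big(\|X\|_{L^rL^p}+\|X'\|_{L^rL^p}\big)^{\alpha-1-\nu}\|\psi\|_\cS.
\end{equation}

We also need It\^o's product rule. Suppose that $\psi_1,\psi_2$ have paths in $\cS$ and
$$d\psi_l=(-i\Delta\psi_l+g_l)dt+\sum_k\sigma_{lk}d\beta_k,$$
with $g_l\in\cN$ and $\sigma_{lk}\in L^2L^2$ a.s. Then
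\begin{equation}\label{ito}
d\ip{\psi_1,\psi_2}=\Big(\ip{g_1,\psi_2}+\ip{\psi_1,g_2}+\sum_k\ip{\sigma_{1k},\sigma_{2k}}\Big)dt+\sum_k\big(\ip{\sigma_{1k},\psi_2}+\ip{\psi_1,\sigma_{2k}}\big)d\beta_k.
\end{equation}
Indeed, this holds for $e^{\ve\Delta}\psi_l$, where the Laplacians cancel, and dominated convergence allows $\ve\to0$.

Let $b\ge0$ be progressive with paths in $L^rL^p$. Let $B(t,\xi)$ be a progressive field of real-linear maps of $\mathbb C$ with $|B|\le\alpha b^{\alpha-1}$. For $u\in\Uad$ and progressive $z$, consider
\begin{equation}\label{lin}
\psi=z+K\psi,\qquad K\psi:=\cI(B\psi+c_u\psi)+\cJ\psi.
\end{equation}

\begin{lemma}\label{Llin}
Let $1<\rho<\infty$.
\begin{enumerate}
\item[(i)] Let $\tau$ be a stopping time with $\|b\|_{L^r(0,\tau;L^p)}\le R$. Every progressive solution of \eqref{lin} on $[0,\tau]$ with paths in $\cS$ satisfies
$$\nn{1_{[0,\tau]}\psi}_\rho\le C_R\nn{1_{[0,\tau]}z}_\rho.$$
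\item[(ii)] If $\nn z_\rho<\infty$, then \eqref{lin} has a unique such solution on $[0,T]$. If also $\E\exp(c\|b\|^r_{L^rL^p})\le C_c$ for every $c>0$, then $\nn\psi_\sigma\le C\nn z_\rho$ for $1\le\sigma<\rho$.
\end{enumerate}
The constants depend on $b$ only through $R$ or $(C_c)$, and on the potentials and noise coefficients only through their $L^\infty$ norms.
\end{lemma}

\begin{proof}
For $\eta\in(0,1)$ put
\begin{equation}\label{tau}
A(t)=t+\int_0^t|b|_p^r\,ds,\qquad \tau_j=\inf\{t:A(t)\ge j\eta\}\wedge T,\qquad I_j=(\tau_{j-1},\tau_j].
\end{equation}
If $\psi$ is supported in $I_j$, then $K\psi$ vanishes before $\tau_{j-1}$. Moreover, by \eqref{str} and \eqref{hold},
$$\nn{K\psi}_\rho\le C\big(\eta^{(\alpha-1)/r}+\eta^{1/2}\big)\nn\psi_\rho\le\tfrac12\nn\psi_\rho,$$
once $\eta$ is fixed small enough. In terms of $\psi_j=1_{I_j}\psi$, equation \eqref{lin} is the triangular system
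$$\psi_j=1_{I_j}\Big(z+\sum_{l\le j}K\psi_l\Big).$$
It is solved successively by contraction, and $\nn{\psi_j}_\rho\le2\nn z_\rho+\sum_{l<j}\nn{\psi_l}_\rho$. Hence
\begin{equation}\label{geom}
\sum_{j\le n}\nn{\psi_j}_\rho\le2^{n+1}\nn z_\rho .
\end{equation}
Almost surely $\tau_n=T$ for some $n$, which gives existence.

For (i), multiply the system by $1_{[0,\tau]}$ and use \eqref{geom} with $n>(T+R^r)/\eta$. To know beforehand that the norms are finite, first stop when $\|1_{[0,t]}\psi\|_\cS$ exceeds a given level, and then let the level tend to infinity. Uniqueness follows from (i).

Under the moment assumption,
\begin{equation}\label{tail}
\PP(\tau_{j-1}<T)\le C'_ce^{-cj}\qquad\text{for every }c>0.
\end{equation}
Since $\psi_j=0$ outside this event, H\"older's inequality gives
$$\nn\psi_\sigma\le\sum_j\PP(\tau_{j-1}<T)^{1/\sigma-1/\rho}\,2^{j+1}\nn z_\rho\le C\nn z_\rho.\qedhere$$
\end{proof}

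The lemma does not use Proposition \ref{gwp}. With $W=0$ and non-random coefficients it is a deterministic stability estimate, and we shall also use it in that form. Together with \eqref{exp}, it gives the moment bounds for the linearized equation expected in \cite{Z20}.

\begin{proposition}\label{Pback}
Assertion (ii) of Theorem \ref{T1} holds. Moreover, let $g$ be a bounded progressive $L^2$-valued process, and let $\psi$ solve \eqref{lin} with $B=B[X,X]$ and $z=\cI g$. Then
\begin{equation}\label{dual}
\E\ip{X(T)-\X_T,\psi(T)}+\gamma_1\E\int_0^T\ip{X-\X_1,\psi}\,dt=-\E\int_0^T\ip{g,Y}\,dt.
\end{equation}
\end{proposition}

\begin{proof}
Fix $1<\rho<2$. For an $\cF_T$-measurable $\zeta$ and a progressive $f$, use the representation property to write
$$\E\Big[S(-T)\zeta-\int_0^TS(-s)f\,ds\,\Big|\,\cF_t\Big]=M_0+\sum_k\int_0^tS(-s)Z_k\,d\beta_k.$$
Put $Y=S(\cdot)M_0+\cI f+\sum_k\int_0^\cdot S(\cdot-s)Z_kd\beta_k$ and $\mathcal L(\zeta,f)=(Y,Z)$. This pair solves
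$$dY=(-i\Delta Y+f)dt+\sum_kZ_kd\beta_k,\qquad Y(T)=\zeta.$$
The inequalities of Doob and Burkholder--Davis--Gundy, together with \eqref{str}, give
$$\|\mathcal L(\zeta,f)\|_\rho\le C\big(\|\zeta\|_{L^\rho(\Omega;L^2)}+\|f\|_{L^\rho(\Omega;\cN)}\big).$$
Suppose that, for a stopping time $\tau$, $f$ vanishes after $\tau$ and $\zeta=0$ on $\{\tau<T\}$. Then the variable being conditioned is $\cF_\tau$-measurable, so $\mathcal L(\zeta,f)$ vanishes after $\tau$.

Now take $\zeta=\X_T-X(T)$ and $f=\gamma_1(X-\X_1)$. The real adjoint of $B=B[X,X]$ is $B^*Y=i\lambda h_1Y-i\lambda h_2\overline Y$. So \eqref{bsde}, for $\Theta=(Y,Z)$, reads
$$\Theta=\mathcal L(\zeta,f)+K^*\Theta,\qquad K^*\Theta:=\mathcal L\Big(0,-B^*Y-\overline{c_u}Y-\sum_k\overline{\phi_k}Z_k\Big).$$
Use \eqref{tau} with $b=|X|$ and $\eta$ small. If $\Theta$ is supported in $I_j$, then $K^*\Theta$ vanishes after $\tau_j$ and $\|K^*\Theta\|_\rho\le\frac12\|\Theta\|_\rho$.

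Split the data into $\zeta_n=\zeta1_{\{\tau_{n-1}<T=\tau_n\}}$ and $f_n=1_{I_n}f$. Then $\mathcal L(\zeta_n,f_n)$ vanishes after $\tau_n$. Thus $\Theta^n=\mathcal L(\zeta_n,f_n)+K^*\Theta^n$ is a finite triangular system, which we solve on $I_n,I_{n-1},\dots,I_1$ in turn. As in \eqref{geom},
$$\|\Theta^n\|_\rho\le2^{n+1}\|\mathcal L(\zeta_n,f_n)\|_\rho\le C2^n\,\PP(\tau_{n-1}<T)^{1/\rho-1/2}.$$
By \eqref{exp} and \eqref{tail}, the series $\Theta=\sum_n\Theta^n$ converges. By \eqref{hold} and \eqref{exp}, $K^*$ is bounded from $\|\cdot\|_\rho$ to $\|\cdot\|_\sigma$ for $1<\sigma<\rho$. Therefore $\Theta$ solves \eqref{bsde}.

Let $(Y,Z)$ be any solution. By Lemma \ref{Llin}, $\nn\psi_\sigma<\infty$ for every $\sigma$. Hence the stochastic integral in \eqref{ito} for $\ip{\psi,Y}$ is a martingale. The terms with $B$, $c_u$ and $Z$ cancel in the drift, and \eqref{dual} follows. As $g$ is arbitrary, \eqref{dual} determines $Y$, and $Y$ determines $Z$. This proves uniqueness, and shows that the solution constructed does not depend on $\rho$.
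\end{proof}

\begin{proposition}\label{Pder}
On a system with the representation property, let $u,v\in\Uad$ and $\tilde u=v-u$. Then
$$\lim_{\ve\downarrow0}\frac{\Phi(u+\ve\tilde u)-\Phi(u)}\ve=2\E\int_0^T\Big(\gamma_2u-\im\int VX\overline Y\,d\xi\Big)\cdot\tilde u\,dt.$$
\end{proposition}

\begin{proof}
Let $X_\ve=X^{u+\ve\tilde u}$, $B_\ve=B[X,X_\ve]$ and $z_\ve=\cI(-i\tilde u\cdot VX_\ve)$. Then $\psi_\ve=(X_\ve-X)/\ve$ solves \eqref{lin} with $B_\ve$ and $z_\ve$. By \eqref{exp} and Lemma \ref{Llin}, $\sup_\ve\nn{\psi_\ve}_\rho<\infty$ for every $\rho$. Hence $X_\ve\to X$ in $L^\rho(\Omega;\cS\cap L^rL^p)$. In case (c) we interpolate here with the bound on $|X_\ve(t)|_p$.

Let $\psi$ solve \eqref{lin} with $B_0$ and $z_0$. Then $\psi_\ve-\psi$ solves \eqref{lin} with $B_\ve$ and
$$z=z_\ve-z_0+\cI((B_\ve-B_0)\psi).$$
By \eqref{holdB}, $\nn z_\rho\to0$ for every $\rho$, so $\nn{\psi_\ve-\psi}_2\to0$. The limit in the statement is therefore twice the left side of \eqref{dual}, plus $2\gamma_2\E\int_0^Tu\cdot\tilde u\,dt$. Apply \eqref{dual} with $g=-i\tilde u\cdot VX$.
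\end{proof}

\section{Proof of Theorem \ref{T1}}\label{S4}

We follow the compactification method of \cite{ENJ}. Let $\bar\Omega=C([0,T];\R^N)\times\cK$, with coordinates $(\beta,u)$ and filtration $\mathcal G_t=\sigma(\beta(s),\int_0^su:s\le t)$. Let $\cR$ be the set of laws on $\bar\Omega$ under which $\beta$ is a $(\mathcal G_t)$-Brownian motion. It is convex and tight. It is also closed, since the defining property can be tested on bounded continuous functions. So $\cR$ is compact.

After the usual augmentation, each $P\in\cR$ defines a system and a control. Denote the cost by
$$J(P)=J_0(P)+\gamma_2\E^P\int_0^T|u|^2dt.$$
For a control $u$ on any system, the law $P$ of $(\beta,u)$ lies in $\cR$. The solution on $\bar\Omega$ pulls back to $X^u$, so $\Phi(u)=J(P)$. A solution under $P$ is also a solution under any $P'\in\cR$ with $P'\ll P$. Hence $J$ is affine.

The next lemma is a stochastic form of the weak continuity of bilinear systems \cite{BMS}.

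\begin{lemma}\label{Lcont}
$J_0$ is continuous on $\cR$.
\end{lemma}

\begin{proof}
Call $h(\beta,u)$ a Carath\'eodory function if it is Borel in $\beta$ and continuous in $u$. If $\sup_u|h|$ is integrable for Wiener measure, then $P\mapsto\E^Ph$ is continuous on $\cR$ (cf.\ \cite{JM}). Indeed, the map $\beta\mapsto h(\beta,\cdot)\in C(\cK)$ is an $L^1$ limit of bounded continuous maps, and the law of $\beta$ is fixed. It follows that $P\mapsto P(h\ge c)$ is upper semicontinuous for every Carath\'eodory function $h$.

Call a process elementary if it is a finite sum
$$\tilde X=\sum_lh_l\,1_{(s_l,s_l']}(t)\,f_l,$$
with $f_l\in L^2\cap L^p$ and $h_l$ bounded, continuous and $\mathcal G_{s_l}$-measurable. Its residual is
$$z=S(\cdot)x+\cI\big(-i\lambda F(\tilde X)+c_u\tilde X\big)+\cJ\tilde X-\tilde X.$$
We claim that $\|z\|_\cS$ is a Carath\'eodory function, the same for all $P\in\cR$. The term $\cJ\tilde X$ is a sum of products of $h_l$ with Wiener integrals, which depend only on $\beta$. The nonlinear term is continuous in $u$ by \eqref{hold}. It remains to see that $u\mapsto\cI(1_{(s,s']}u_jf)$ is continuous from $\cK$ to $\cS$ for $f\in L^2$. For $f\in H^2$ this follows from the identity $\cI(\theta'f)=\theta f-i\cI(\theta\Delta f)$, valid when $\theta(0)=0$. For general $f$ it follows by uniform approximation, using \eqref{str}. This proves the claim.

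Fix $P\in\cR$. The solution $X$ under $P$ is a limit in probability of elementary processes, in the norm of $\cS\cap L^rL^p$. To see this, replace $X$ by $e^{\ve\Delta}X$, sample it at the left endpoints of a fine partition, and approximate each sample. By \eqref{str}, \eqref{hold} and localization, the residuals tend to zero in $P$-probability.

Under any $P'\in\cR$, the difference $X-\tilde X$ solves \eqref{lin} with $B=B[\tilde X,X]$ and the residual $z$. Stop when the $L^r(0,t;L^p)$ norm of $|X|+|\tilde X|$ exceeds $2R$ or when $\|1_{[0,t]}z\|_\cS$ exceeds $\delta$. Lemma \ref{Llin}(i) gives
$$P'(\|X-\tilde X\|_\cS>\ve)\le P'(\|X\|_{L^rL^p}\ge R)+P'(\|\tilde X\|_{L^rL^p}\ge R)+P'(\|z\|_\cS\ge\delta)+C_R\delta^2/\ve^2.$$
Given $\ve\in(0,1)$, use \eqref{exp} to choose $R$ with $P'(\|X\|_{L^rL^p}\ge R-1)<\ve/2$ for all $P'$. Next choose $\delta$ so that the last term is less than $\ve$. Finally choose $\tilde X$ so that the two middle terms are less than $\ve$ for $P'=P$. By upper semicontinuity they remain so near $P$. Thus
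$$P'(\|X-\tilde X\|_\cS>\ve)<4\ve\qquad\text{for all $P'$ near $P$.}$$

Project $\tilde X(t)$ onto the ball of radius $|x|_2$ in $L^2$, and let $h$ be the state part of the cost evaluated at the projected process. This is a Carath\'eodory function with an integrable majorant depending only on $\beta$. By the Cauchy--Schwarz inequality, $|J_0(P')-\E^{P'}h|\le C\sqrt\ve$ near $P$. The lemma follows.
\end{proof}

The equality of weak and strong values is a familiar principle (see \cite{ET}). We include the short proof for our setting.

\begin{lemma}\label{Lval}
$\inf_\cR J=\underline\Phi$.
\end{lemma}

\begin{proof}
We must show $\Phi(u)\ge\underline\Phi$ for each control on each system. Averaging over preceding intervals and rounding, we approximate $u$ in $L^2(\Omega\times(0,T))$ by controls
$$\sum_{k<n}v_k1_{(t_k,t_{k+1}]},$$
where $v_k$ is $\cF_{t_k}$-measurable with values in a finite set $U_0\subset U$. By Lemma \ref{Lcont} it suffices to treat these.

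For $a\in U_0^n$, let $C_n(a)$ be the pathwise cost of the deterministic step control $a$. It is a function of $\beta$. By uniqueness up to a stopping time, $X^u=X^a$ on $\{(v_k)=a\}$. Hence $\Phi(u)=\E C_n(v_0,\dots,v_{n-1})$. Define backwards
$$C_k(a_0,\dots,a_{k-1})=\min_{a_k\in U_0}\E\big[C_{k+1}(a_0,\dots,a_k)\mid\beta(s),\ s\le t_k\big].$$
Conditioning on $\cF_{t_k}$ gives the same result, since later increments of $\beta$ are independent of $\cF_{t_k}$. Therefore $\Phi(u)\ge C_0$. Choosing the minimizing $a_k$ successively gives a control on the original system with cost $C_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By Lemma \ref{Lcont} and the weak lower semicontinuity of the $L^2$ norm, $J$ is lower semicontinuous. Being affine, it attains its minimum on a nonempty compact face of $\cR$. By the Krein--Milman theorem this face contains an extreme point $P^*$ of $\cR$. By Lemma \ref{Lval}, $J(P^*)=\underline\Phi$.

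The law $P^*$ is also extreme among all laws under which $\beta$ is a local martingale. Indeed, any such law that is absolutely continuous with respect to $P^*$ belongs to $\cR$, by L\'evy's theorem. The theorem of Jacod and Yor \cite{JY} states that under an extreme martingale law, every martingale is a constant plus a stochastic integral against the given process. This proves (i).

Assertion (ii) is contained in Proposition \ref{Pback}. For (iii), let $w=\gamma_2^{-1}\im\int VX\overline Yd\xi$ and $v=P_Uw\in\Uad$. The projection inequality gives $(u-w)\cdot(v-u)\le-|v-u|^2$. By Proposition \ref{Pder} and minimality, $\E\int_0^T(u-w)\cdot(v-u)dt\ge0$. Hence $u=v$.
\end{proof}

\section{Proof of Theorem \ref{T3}}\label{S5}

For $u$ on the original system, put $\Xi(u)=(X^u(T),X^u)\in\mathcal H$. Its norm does not depend on $u$. For targets $\X\in\mathcal H$, Problem (P) therefore amounts to attaining the supremum
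$$\Lambda(\X)=\sup_u\Big\{2(\Xi(u),\X)_{\mathcal H}-\gamma_2\E\int_0^T|u|^2dt\Big\}.$$
The function $\Lambda$ is convex and Lipschitz. By Asplund's theorem \cite{As}, a continuous convex function on a Hilbert space is Fr\'echet differentiable on a dense $G_\delta$ set. Let $\X$ belong to this set, and let $(u_n)$ be any minimizing sequence. There are $\ve_n\to0$ such that, for all $h\in\mathcal H$,
$$2(\Xi(u_n),h)_{\mathcal H}\le\Lambda(\X+h)-\Lambda(\X)+\ve_n.$$
Taking the supremum over $h$ of a fixed small norm shows that $\Xi(u_n)\to\bar\Xi:=\frac12\Lambda'(\X)$ in $\mathcal H$.

Let $P\in\cR$ be a limit point of the laws of $(\beta,u_n)$. Then $J(P)=\underline\Phi$. Lemma \ref{Lcont}, applied with the targets $\bar\Xi$, shows that $(X(T),X)=\bar\Xi(\beta)$ under $P$. So $X$ is adapted to the filtration of $\beta$.

The process $\bar u(t)=\E^P[u(t)\mid\beta]$ takes values in $U$. It is adapted to $\beta$, because future increments of $\beta$ are independent of $\mathcal G_t$. In \eqref{mild}, every term other than $\cI(-iu\cdot VX)$ is a function of $\beta$. Hence this term is one too, and it equals $\cI(-i\bar u\cdot VX)$. Thus $X^{\bar u}=X$, and Jensen's inequality gives $\Phi(\bar u)\le J(P)=\underline\Phi$.

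Any two strong optimal controls have the same state, namely $\bar\Xi$. Since \eqref{mild} is affine in $u$, their midpoint has that state as well. Strict convexity of $|u|^2$ forces them to coincide. Finally, \eqref{mp} holds by Theorem \ref{T1}(iii). \qed

\section{Proof of Theorem \ref{T2}}\label{S6}

Since the $e_k$ are constants, $X^u=e^Wy^u$, where $y^u$ is the pathwise solution of
\begin{equation}\label{det}
i\partial_ty=\Delta y+\lambda F(y)+u\cdot Vy,\qquad y(0)=x.
\end{equation}
For $a\in\Z/3$ and $u\in\cK$ put
$$G_a(u)=\gamma_2^{-1}\ip{y^u(T),f_a},\qquad j_0(a,u)=\frac12\int_0^T|u|^2dt-G_a(u).$$
With the targets of the theorem, $\Phi(u)=\text{const}+2\gamma_2\E j_0(a_0,u)$.

For $l=1,2$, let $\psi_l^u$ solve the linearization of \eqref{det} along $y^u$ with initial value $-iV_lx$. Define
$$g_0(a,u)=\gamma_2^{-1}\big(\ip{\psi^u_1(T),f_a},\ip{\psi^u_2(T),f_a}\big)\in\R^2.$$
This is the sensitivity of $G_a$ to the control at time zero. By Lemma \ref{Llin} and \eqref{holdB}, $j_0$ and $g_0$ are bounded and continuous for the $L^1$ norm of $u$. Let $\cP_0(a)$ be the set of limit points of $g_0(a,u_n)$ along minimizing sequences of $j_0(a,\cdot)$.

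For $b\in\Z/6$ and $k\ge0$, let $\bn_k(b)$ be the unit vector with angle $(2b+k)\pi/6$. Then
$$\bn_k(b+3)=-\bn_k(b),\qquad \bn_k(b)+\bn_k(b+1)=\sqrt3\,\bn_{k+1}(b).$$
An index in $\Z/6$ is read modulo $3$ where required. We set $\ve_k=10^{-4}2^{-k}$.

\begin{lemma}\label{Ldata}
One can choose $\varrho_0>0$ and functions $x,V,f_a$ as in Theorem \ref{T2} such that, with $U=\{|v|\le2\varrho_0\}$, the following hold.
\begin{enumerate}
\item[(i)] $j_0(a,-u)=j_0(a,u)$, $g_0(a,-u)=-g_0(a,u)$ and $g_0(a,u)\in U$.
\item[(ii)] $\cP_0(b)$ lies within $\ve_0\varrho_0$ of $\{\pm\varrho_0\bn_0(b)\}$.
\item[(iii)] There is a bounded function $\vartheta$ with $\vartheta(0+)=0$ such that, if $u=v$ on $[t,T]$,
$$\Big|G_a(v)-G_a(u)-g_0(a,u)\cdot\int_0^t(v-u)\,ds\Big|\le t\vartheta(t).$$
\end{enumerate}
\end{lemma}

\begin{proof}
Take real functions $\chi_b\in C_c^\infty$, $b\in\Z/6$, with disjoint supports, $\chi_{b+3}(\xi)=\chi_b(-\xi)$ and $|\chi_b|_2^2=M^2/6$. Put
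$$A=\frac{M^2}{\sqrt3\gamma_2},\qquad \kappa^2=\frac\pi{2AT},\qquad \varrho_0=A\kappa=\frac{\pi}{2\kappa T}.$$
Let $x=\sum_b\chi_b$ and $f_a=-\sqrt3(\chi_a+\chi_{a+3})$. Let $V\in C_c^\infty(\R^d;\R^2)$ be odd and equal to $\kappa\bn_0(b)$ on the support of $\chi_b$. Now rescale: replace $x,f_a,V$ by $L^{-d/2}x(\cdot/L)$, $L^{-d/2}f_a(\cdot/L)$, $V(\cdot/L)$, with $L$ large.

As $x$ and $f_a$ are even and $V$ is odd, $y^{-u}(t,\xi)=y^u(t,-\xi)$ and $\psi_l^{-u}(t,\xi)=-\psi_l^u(t,-\xi)$. This gives the symmetries in (i).

Let $\theta(t)=\int_0^tu$, $\tilde y=e^{-i\theta\cdot V}x$ and $\tilde\psi_l=-iV_l\tilde y$. As $L\to\infty$, uniformly in $t$ and $u$,
$$|\Delta\tilde y|_2+|F(\tilde y)|_2+|\Delta\tilde\psi_l|_2+|\tilde\psi_l|_p\to0.$$
By Proposition \ref{gwp} with $W=0$, $\|y^u\|_{L^qL^p}$ is bounded independently of $L$ and $u$. The differences $y^u-\tilde y$ and $\psi_l^u-\tilde\psi_l$ solve \eqref{lin} with, respectively,
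$$z=\cI\big(-i\Delta\tilde y-i\lambda F(\tilde y)\big),\qquad z=\cI\big(-i\Delta\tilde\psi_l+B[y^u,y^u]\tilde\psi_l\big).$$
So both tend to zero in $\cS$. With $s=\kappa\,\theta(T)\cdot\bn_0(b)$ we obtain, uniformly in $u$,
$$G_b(u)\to-A\cos s,\qquad g_0(b,u)\to\varrho_0\sin(s)\,\bn_0(b).$$
In particular $g_0\in U$ for large $L$. Moreover,
$$\frac12\int_0^T|u|^2dt+A\cos s\ge A\Big(\frac{s^2}\pi+\cos s\Big).$$
The right side is minimal exactly at $s=\pm\pi/2$, and the controls $u\equiv\pm\varrho_0\bn_0(b)$ attain this minimum. So (ii) holds for large $L$, which we now fix.

For (iii), all estimates below are uniform in $u$ and $v$. Let $D=y^v-y^u$, $\theta=\int_0^t(v-u)$ and $\psi=\theta_1\psi_1^u+\theta_2\psi_2^u$. Lemma \ref{Llin} gives $\|D\|_\cS+\|\psi\|_\cS\le Ct$ and $\|1_{[0,t]}(y^u-y^0)\|_\cS\le Ct$. Hence
$$\sup_{s\le t}|y^u(s)-x|_2+\|y^u\|_{L^q(0,t;L^p)}\to0\qquad(t\to0).$$
The mild equations and \eqref{hold} now show that $D(t)$ and $\psi(t)$ both equal $-i\theta\cdot Vx+o(t)$ in $L^2$. On $[t,T]$, the difference $D-\psi$ solves \eqref{lin} with $B=B[y^u,y^v]$ and
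$$z=S(\cdot-t)(D-\psi)(t)+\int_t^\cdot S(\cdot-s)\big(B[y^u,y^v]-B[y^u,y^u]\big)\psi\,ds.$$
By \eqref{holdB}, $\|z\|_\cS=o(t)$. Therefore $|D(T)-\psi(T)|_2=o(t)$, which is (iii).
\end{proof}

\paragraph{The random target.} We shall choose $t_1<\min\{T,\frac12\}$ and $t_{k+1}\le2^{-k}t_k^2$. The windows $[t_k-t_k^2,t_k]$, $k\ge1$, are then disjoint. Let $\bw_k$ be the path of increments of $\beta_1$ in the $k$-th window. The signs of its increments over the three thirds of the window give independent fair bits $\iota_k(a)\in\{0,1\}$, $a\in\Z/3$. Set
$$\Gamma_k(a)=a+\iota_k(a).$$
With a fixed positive probability $\Gamma_k\circ\Gamma_{k+1}$ is constant: for instance when $\Gamma_{k+1}$ maps $0,1,2$ to $1,1,2$ and $\Gamma_k(1)=\Gamma_k(2)=2$. Hence, as in coupling from the past \cite{PW},
$$a_k=\lim_{n\to\infty}\Gamma_{k+1}\circ\dots\circ\Gamma_n(0)$$
exists almost surely. It is a function of $(\bw_l)_{l>k}$, and $a_{k-1}=\Gamma_k(a_k)$. This defines $a_0$.

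We choose the times by induction, using problems with finitely many windows. Let $\cC_k$ be the set of controls that are non-anticipating Borel functions of $\bw_1,\dots,\bw_k$, with $\cC_0=\cK$. For $u\in\cC_k$ put
$$j_k(a,u)=\E j_0(\Gamma_1\circ\dots\circ\Gamma_k(a),u),\qquad g_k(a,u)=\E g_0(\Gamma_1\circ\dots\circ\Gamma_k(a),u).$$
Let $\uj_k(a)=\inf_uj_k(a,u)$, and let $\cP_k(a)$ be the set of limit points of $g_k(a,\cdot)$ along minimizing sequences. It is a nonempty compact symmetric subset of $U$. All these objects depend only on $t_1,\dots,t_k$.

Suppose that $t$ precedes the windows $1,\dots,k$ and that $u,v\in\cC_k$ agree on $[t,T]$. Both are deterministic on $[0,t]$. Averaging Lemma \ref{Ldata}(iii), we get, with $g=g_k(a,u)$,
\begin{equation}\label{early}
\Big|j_k(a,v)-j_k(a,u)-\frac12\int_0^t\big(|v-g|^2-|u-g|^2\big)ds\Big|\le t\vartheta(t).
\end{equation}
A \emph{nearest pair} for $(k,a)$ is a pair $(\bp_0,\bp_1)\in\cP_k(a)\times\cP_k(a+1)$ at minimal distance.

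\begin{lemma}\label{Lstep}
Fix $t_1,\dots,t_k$ and $\delta>0$. If $t=t_{k+1}$ is small enough, the following holds for every $a$ and every $u\in\cC_{k+1}$ with $j_{k+1}(a,u)\le\uj_{k+1}(a)+t^2$. Let $\iota=\iota_{k+1}(a)$, let $u'\in\cC_k$ be obtained from $u$ by freezing $\bw_{k+1}$, and let $\Pi=g_k(a+\iota,u')$. Then
$$\E|\Pi-\bp_\iota|\le\delta$$
for some nearest pair $(\bp_0,\bp_1)$. In particular, $|g_{k+1}(a,u)-\frac12(\bp_0+\bp_1)|\le\delta$.
\end{lemma}

\begin{proof}
Take a nearest pair, at distance $\ell$, and minimizing sequences in $\cC_k$ that produce its two points. Use the midpoint of the pair as the control on $[0,t]$. Afterwards use a member of the sequence indicated by $\iota$. By \eqref{early},
$$\uj_{k+1}(a)\le\E\uj_k(a+\iota)+t\ell^2/8+t\vartheta(t).$$
So the excess $\mathcal E=j_k(a+\iota,u')-\uj_k(a+\iota)\ge0$ satisfies $\E\mathcal E\le t\ell^2/8+o(t)$. By the definition of $\cP_k$, it follows that
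\begin{equation}\label{near}
\operatorname{dist}(\Pi,\cP_k(a+\iota))\to0\quad\text{in probability as }t\to0,
\end{equation}
uniformly in $u$.

Next compare $u'$ with the control equal to $\Pi$ on $[0,t]$ and to $u'$ afterwards. By \eqref{early},
$$\mathcal E\ge\frac12\int_0^t|u-\Pi|^2ds-t\vartheta(t).$$
Since $u$ is deterministic on $[0,t-t^2]$, this gives $\Var\Pi\le\ell^2/4+o(1)$, where $\Var\Pi=\E|\Pi-\E\Pi|^2$.

Let $\Pi_0,\Pi_1$ be independent, with the laws of $\Pi$ given $\iota=0$ and $\iota=1$. Then
$$4\Var\Pi=\Var\Pi_0+\Var\Pi_1+\E|\Pi_0-\Pi_1|^2.$$
By \eqref{near}, the last term is at least $\ell^2-o(1)$. Hence $\Var\Pi_0$ and $\Var\Pi_1$ tend to zero and $|\E\Pi_0-\E\Pi_1|\to\ell$. By \eqref{near} and compactness, $(\E\Pi_0,\E\Pi_1)$ approaches the set of nearest pairs. This proves the first assertion. The second follows because $g_{k+1}(a,u)=\E\Pi$.
\end{proof}

Put $\varrho_k=(\sqrt3/2)^k\varrho_0$. We now fix the times so that Lemma \ref{Lstep} holds at each step with $\delta=\ve_{k+1}\varrho_{k+1}$. For $b\in\Z/6$ let
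$$Q_k(b)=\{\bp\in\varrho_k^{-1}\cP_k(b):\bp\cdot\bn_k(b)\ge0\}.$$

\begin{lemma}\label{Lgeo}
For all $k$ and $b$, the set $Q_k(b)$ lies within $\eta=1/30$ of $\bn_k(b)$.
\end{lemma}

\begin{proof}
Let $D_k$ be the largest diameter of the sets $Q_k(b)$. Let $\omega_k$ be their largest width in the direction $\bn_k(b)^\perp$. Let $d_k$ be the supremum of $(\sum_{b=0}^2|\bq(b)-\bn_k(b)|^2)^{1/2}$ over all selections $\bq(b)\in Q_k(b)$ with $\bq(b+3)=-\bq(b)$. We prove by induction that
\begin{equation}\label{ind}
\omega_k\le4\ve_k,\qquad D_k\le34\ve_k,\qquad d_k\le\sqrt3\Big(\ve_0+40\sum_{l<k}\ve_l\Big).
\end{equation}
The last bound is less than $81\sqrt3\cdot10^{-4}<\eta$, so the lemma will follow. The case $k=0$ is Lemma \ref{Ldata}(ii).

Assume \eqref{ind} for $k$. The distances from $\bn_k(b)$ to $\bn_k(b+1)$ and to $-\bn_k(b+1)$ are $1$ and $\sqrt3$. So every nearest pair for $(k,b)$ has the form $\pm\varrho_k(\bp,\bp')$, with $\bp\in Q_k(b)$ and $\bp'\in Q_k(b+1)$. Let $N_b$ be the set of the corresponding points $(\bp+\bp')/\sqrt3$. By Lemma \ref{Lstep}, $Q_{k+1}(b)$ lies within $\ve_{k+1}$ of $N_b$.

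Take two such pairs $(\bp,\bp')$ and $(\tilde\bp,\tilde\bp')$, and put $h=\tilde\bp-\bp$. Minimality of their distance gives
$$h\cdot(\bp+\tilde\bp-2\bp')\ge0\ge h\cdot(\bp+\tilde\bp-2\tilde\bp').$$
Both vectors in parentheses are within $4\eta$ of $2\mathbf t$, where $\mathbf t=\bn_k(b)-\bn_k(b+1)$ is a unit vector orthogonal to $\bn_{k+1}(b)$. Hence $|h\cdot\mathbf t|\le2\eta|h|$. The directions $\mathbf t$ and $\bn_k(b)^\perp$ meet at the angle $\pi/6$, so
$$|h|\le2\big(|h\cdot\mathbf t|+|h\cdot\bn_k(b)^\perp|\big)\le4\eta|h|+2\omega_k.$$
Thus $|h|\le3\omega_k$. The same estimates hold for $\tilde\bp'-\bp'$. So $N_b$ has diameter at most $4\omega_k$, and its width in the direction $\mathbf t$ is at most $4\sqrt3\eta\omega_k\le\omega_k/4$. Consequently
$$\omega_{k+1}\le\omega_k/4+2\ve_{k+1}\le4\ve_{k+1},\qquad D_{k+1}\le4\omega_k+2\ve_{k+1}\le34\ve_{k+1}.$$

Finally, let $\mathsf A\bq(b)=(\bq(b)+\bq(b+1))/\sqrt3$. If $\bq(b+3)=-\bq(b)$, then
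$$\sum_{b=0}^2|\mathsf A\bq(b)|^2=\sum_{b=0}^2|\bq(b)|^2-\tfrac13|\bq(0)-\bq(1)+\bq(2)|^2.$$
So $\mathsf A$ does not increase the norm defining $d_k$, and $\mathsf A\bn_k=\bn_{k+1}$. For any selection $\bq$ at level $k$, each point of $Q_{k+1}(b)$ is within $2D_k/\sqrt3+\ve_{k+1}\le40\ve_k$ of $\mathsf A\bq(b)$. Hence $d_{k+1}\le d_k+40\sqrt3\ve_k$, and the induction is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Suppose that $u$ is a strong optimal control. Write it as a non-anticipating Borel function of $\beta$. The components $\beta_2,\dots,\beta_N$ and the increments of $\beta_1$ outside the windows are independent of $(\bw_k)$, and $a_0$ does not depend on them. By Fubini's theorem we may freeze them and keep optimality. So we assume that $u$ depends only on $(\bw_k)_{k\ge1}$. Constants below do not depend on $k$ or $n$.

Let $u^k\in\cC_k$ be obtained by freezing $(\bw_l)_{l>k}$. Then $\E j_0(a_0,u)=\E j_k(a_k,u^k)$. The variable $a_k$ is known at time $t_{k+1}$. We may therefore compare $u$ with the control that vanishes on $[0,t_{k+1}]$ and then follows an almost optimal element of $\cC_k$ for $a_k$. By \eqref{early},
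$$\E\big[j_k(a_k,u^k)-\uj_k(a_k)\big]\le Ct_{k+1}.$$
As $t_{k+1}\le2^{-k}t_k^2$, the event $\Omega_k=\{j_k(a_k,u^k)\le\uj_k(a_k)+t_k^2\}$ has probability at least $1-C2^{-k}$.

Let $\Pi_k=g_k(a_k,u^k)$. Choose $b_k\in\Z/6$ with $b_k\equiv a_k\pmod3$ and $\Pi_k\cdot\bn_k(b_k)\ge0$, breaking ties by a fixed rule. Then $b_k$ is a function of $(\bw_l)_{l>k}$. Put $\hat\iota_k=\iota_k(a_k)$. This is a fair bit independent of $(\bw_l)_{l>k}$.

Condition on $(\bw_l)_{l>k+1}$ and work on $\Omega_{k+1}$. By Lemmas \ref{Lstep} and \ref{Lgeo}, there are $b\equiv a_{k+1}\pmod 3$ and a nearest pair $(\bp_0,\bp_1)\in\varrho_k(Q_k(b)\times Q_k(b+1))$ such that the conditional mean of $|\Pi_k-\bp_{\hat\iota_{k+1}}|$ is at most $\ve_{k+1}\varrho_{k+1}$. Then $\Pi_{k+1}$ is within $\ve_{k+1}\varrho_{k+1}$ of the midpoint, so $b_{k+1}=b$. Also $|\Pi_k-\bp_{\hat\iota_{k+1}}|\le\varrho_k/2$ with conditional probability at least $1-2\ve_{k+1}$, and in that case $b_k=b+\hat\iota_{k+1}$. We have proved
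\begin{equation}\label{tsir}
\PP(b_k\ne b_{k+1}+\hat\iota_{k+1})\le C2^{-k}.
\end{equation}

It remains to run Tsirelson's argument. For $l>n$, \eqref{tsir} gives $b_n=b_l+\hat\iota_l+\dots+\hat\iota_{n+1}$ outside an event of probability $C2^{-n}$. These bits are independent of each other and of $b_l$. So the law of the right side tends to the uniform law on $\Z/6$ as $l\to\infty$. With $s_n=(-1)^{b_n}$, and since the two lifts of any $a\in\Z/3$ have opposite parity, we get
$$|\E[s_n1_{\{a_n=a\}}]|\le C2^{-n}\qquad\text{for each }a.$$
Now fix $k<n$. Outside an event of probability $C2^{-k}$,
$$s_k=s_nH,\qquad H=(-1)^{\hat\iota_n+\dots+\hat\iota_{k+1}}.$$
Here $H$ is a function of $a_n$ and $\bw_{k+1},\dots,\bw_n$, and $(s_n,a_n)$ is independent of these paths. Hence $h_n=\E[s_k\mid\bw_{k+1},\dots,\bw_n]$ satisfies
$$\E h_n^2=\E[s_kh_n]\le C2^{-k}+C2^{-n}.$$
But $s_k$ is a function of $(\bw_l)_{l>k}$, so $\E h_n^2\to1$ by martingale convergence. Thus $1\le C2^{-k}$ for every $k$, a contradiction.
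\end{proof}

\section{Appendix}

\begin{proof}[Proof of Proposition \ref{gwp}]
Uniqueness, also up to a stopping time, follows from Lemma \ref{Llin}(i) with $B=B[X,X']$ and $z=0$. Conservation of $|X|_2$ follows from \eqref{ito}.

In case (c) we use \cite[Proposition 2.2]{BRZ} with $W=0$. It gives, for $u\in\cK$, a global $H^1$ solution $y^u$ of the deterministic equation, bounded in $C([0,T];H^1)$ uniformly in $u$. By Lemma \ref{Llin}, $y^u$ depends continuously on $u\in L^1$ and is non-anticipating. So $X=e^Wy^u$ is a solution, and the embedding $H^1\subset L^p$ gives the bounds.

Consider cases (a) and (b), where $r=q$. We need the following deterministic theorem. There is $R_0$, depending only on $d,\alpha,\lambda,|x|_2$, such that for $|w(0)|_2=|x|_2$ the equation $i\partial_tw=\Delta w+\lambda F(w)$ has a solution on $[0,1]$ with
\begin{equation}\label{dod}
\|w\|_{L^q(0,1;L^p)}\le R_0.
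\end{equation}
This is due to Tsutsumi \cite{Tsu} in case (a) and to Dodson \cite{D1,D2} in case (b). The truncation in Step 1 is that of \cite{dBD,Ho}. Comparison with the deterministic flow on short random intervals, as in Step 2, was used in \cite{FX,Z18} to prove global existence for smooth noise.

\emph{Step 1: local solutions.} Let $\chi(s)=\min\{1,(2-s)_+\}$, $\chi_v(t)=\chi(\|v\|_{L^q(0,t;L^p)}/\eta)$ and $F_\eta(v)=\chi_vF(v)$. Given $v$ and $v'$, assume that the norm of $v$ reaches $2\eta$ no later than that of $v'$. Write
$$F_\eta(v)-F_\eta(v')=\chi_v(F(v)-F(v'))+(\chi_v-\chi_{v'})F(v').$$
On the support of the first term both norms are at most $2\eta$. On the support of the second, the norm of $v'$ is at most $2\eta$, and $|\chi_v-\chi_{v'}|\le\|v-v'\|_\cS/\eta$. So \eqref{hold} gives
$$\|F_\eta(v)-F_\eta(v')\|_\cN\le C\eta^{\alpha-1}\|v-v'\|_\cS.$$
For small $\eta\le1$, equation \eqref{mild} with $F_\eta$ in place of $F$ is therefore solved on $[0,\eta]$ by contraction in $\nn\cdot_2$. The fixed point solves \eqref{mild} until its $L^qL^p$ norm reaches $\eta$.

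Restarting at stopping times, we obtain a solution on $[0,\sigma_n]$ for every $n$. Each step before $T$ has either length $\eta$ or $L^qL^p$ norm $\eta$. Hence
\begin{equation}\label{steps}
T+\|X\|^q_{L^q(0,\sigma_n;L^p)}\ge n\eta^q\qquad\text{on }\{\sigma_n<T\}.
\end{equation}

\emph{Step 2: the tail estimate.} Fix $n$, extend $X$ by zero after $\sigma_n$, and put $R=R_0+1$. Let $T_0=0$ and
$$T_{j+1}=\inf\{t>T_j:\|X\|_{L^q(T_j,t;L^p)}\ge R\},$$
with $\inf\emptyset=\infty$. We claim that on $\{T_j<\infty\}$,
\begin{equation}\label{short}
\PP(T_{j+1}-T_j\le\delta\mid\cF_{T_j})\le C\delta\qquad\text{for all }\delta>0.
\end{equation}
We may assume $\delta\le1$. Let $\Gamma\in\cF_{T_j}$ be contained in $\{T_j<\infty\}$. Put $g=1_\Gamma1_{(T_j,T_j+\delta]}X$ and $z=\cI(c_ug)+\cJ g$. Conservation of mass and \eqref{str} give $\E\|z\|_\cS^2\le C\delta\,\PP(\Gamma)$.

On $\Gamma\cap\{T_{j+1}-T_j\le\delta\}$, let $w$ be the deterministic solution with $w(T_j)=X(T_j)$. On $[T_j,T_{j+1}]$,
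$$X-w=z+\int_{T_j}^\cdot S(\cdot-s)B[w,X](X-w)\,ds,$$
and $|X|+|w|$ has $L^qL^p$ norm at most $2R$ there. By \eqref{dod} and the deterministic form of Lemma \ref{Llin},
$$1\le\|X-w\|_{L^q(T_j,T_{j+1};L^p)}\le C\|z\|_\cS.$$
Chebyshev's inequality gives \eqref{short}.

From \eqref{short}, $\E[e^{-s(T_{j+1}-T_j)}\mid\cF_{T_j}]\le C/s$ for $s>0$. Hence $\PP(T_j\le T)\le e^{sT}(C/s)^j$. Taking $s=j$,
$$\PP\big(\|X\|^q_{L^q(0,\sigma_n;L^p)}\ge jR^q\big)\le(Ce^T/j)^j,$$
uniformly in $n$, in $u$ and in the system. By \eqref{steps}, $\PP(\sigma_n<T)\to0$, so the solution is global. The same tail bound gives \eqref{exp}.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{As} E. Asplund, Fr\'echet differentiability of convex functions, Acta Math. 121 (1968), 31--47.
\bibitem{BMS} J. M. Ball, J. E. Marsden, M. Slemrod, Controllability for distributed bilinear systems, SIAM J. Control Optim. 20 (1982), 575--597.
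\bibitem{BRZ} V. Barbu, M. R\"ockner, D. Zhang, Optimal bilinear control of nonlinear stochastic Schr\"odinger equations driven by linear multiplicative noise, Ann. Probab. 46 (2018), 1957--1999. Quoted from arXiv:1607.06652.
\bibitem{dBD} A. de Bouard, A. Debussche, A stochastic nonlinear Schr\"odinger equation with multiplicative noise, Comm. Math. Phys. 205 (1999), 161--181.
\bibitem{BM} Z. Brze\'zniak, A. Millet, On the stochastic Strichartz estimates and the stochastic nonlinear Schr\"odinger equation on a compact Riemannian manifold, Potential Anal. 41 (2014), 269--315.
\bibitem{Caz} T. Cazenave, Semilinear Schr\"odinger Equations, Courant Lecture Notes 10, AMS, 2003.
\bibitem{CR} A. M. G. Cox, B. A. Robinson, SDEs with no strong solution arising from a problem of stochastic control, arXiv:2205.02519.
\bibitem{D1} B. Dodson, Global well-posedness and scattering for the defocusing $L^2$-critical nonlinear Schr\"odinger equation: $d\ge3$, J. Amer. Math. Soc. 25 (2012), 429--463; $d=1$, Amer. J. Math. 138 (2016), 531--569; $d=2$, Duke Math. J. 165 (2016), 3435--3516.
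\bibitem{D2} B. Dodson, Global well-posedness and scattering for the mass critical nonlinear Schr\"odinger equation with mass below the mass of the ground state, Adv. Math. 285 (2015), 1589--1618.
\bibitem{ENJ} N. El Karoui, D. H. Nguyen, M. Jeanblanc-Picqu\'e, Compactification methods in the control of degenerate diffusions: existence of an optimal control, Stochastics 20 (1987), 169--219.
\bibitem{ET} N. El Karoui, X. Tan, Capacities, measurable selection and dynamic programming, Part II, arXiv:1310.3364.
\bibitem{FX} C. Fan, W. Xu, Global well-posedness for the defocusing mass-critical stochastic nonlinear Schr\"odinger equation on $\R$ at $L^2$ regularity, Anal. PDE 14 (2021); arXiv:1810.07925.
\bibitem{Ho} F. Hornung, The nonlinear stochastic Schr\"odinger equation via stochastic Strichartz estimates, J. Evol. Equ. 18 (2018); arXiv:1611.07325.
\bibitem{JM} J. Jacod, J. M\'emin, Sur un type de convergence interm\'ediaire entre la convergence en loi et la convergence en probabilit\'e, S\'eminaire de Probabilit\'es XV, Springer, 1981.
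\bibitem{JY} J. Jacod, M. Yor, \'Etude des solutions extr\'emales et repr\'esentation int\'egrale des solutions pour certains probl\`emes de martingales, Z. Wahrsch. Verw. Gebiete 38 (1977), 83--125.
\bibitem{PW} J. G. Propp, D. B. Wilson, Exact sampling with coupled Markov chains and applications to statistical mechanics, Random Structures Algorithms 9 (1996), 223--252.
\bibitem{Ts} B. S. Tsirelson, An example of a stochastic differential equation having no strong solution, Theory Probab. Appl. 20 (1976), 416--418.
\bibitem{Tsu} Y. Tsutsumi, $L^2$-solutions for nonlinear Schr\"odinger equations and nonlinear groups, Funkcial. Ekvac. 30 (1987), 115--125.
\bibitem{WZ} H. Wang, J. Zhang, Forward backward SDEs in weak formulation, arXiv:1712.08982.
\bibitem{Z18} D. Zhang, Stochastic nonlinear Schr\"odinger equations in the defocusing mass and energy critical cases, arXiv:1811.00167.
\bibitem{Z20} D. Zhang, Optimal bilinear control of stochastic nonlinear Schr\"odinger equations: mass-(sub)critical case, Probab. Theory Related Fields 178 (2020), 69--120. Quoted from arXiv:1902.03559.
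\end{thebibliography}

\end{document}
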